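\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\partree}{\textsf{ParallelDecTree}}
\newcommand{\nice}{\textsf{NICE}}
\newcommand{\volume}{\textsf{VOLUME}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Prob}{\mathcal{P}}

\begin{document}

\begin{flushleft}
{\huge\bfseries Non-Local Probes Can Be Counted Away\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{flushleft}

\noindent\textbf{Abstract.}
G\"o\"os, Hirvonen, Levi, Medina, and Suomela proved that, for a broad class of
graph problems, deterministic algorithms that make $o(\sqrt{\log n})$ probes
anywhere in the input can be simulated by distributed algorithms that only look
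at their own surroundings. Their proof builds a randomised simulation, bounds its
probability of failure, and then derandomises it. This work gives a direct proof
of the same theorem with the same running time. A one-paragraph count produces a
set of identifiers none of which the algorithm can guess. Once the nodes adopt
these identifiers, the algorithm is already local.

\section{Introduction}

There are two common ways to compute the output of one node without reading the
whole graph:
\begin{enumerate}
\item \emph{By probing}~\cite{rubinfeld11}: The algorithm names a node, is told
its neighbours, and repeats. It may name any node at all, and it pays for the
number of probes.
\item \emph{By passing messages}~\cite{linial92}: Every node is a computer that
talks to its neighbours. Information travels one hop per round, and the algorithm
pays for the number of rounds.
\end{enumerate}
A probing algorithm that only follows edges from its starting point is easy to run
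by message passing, at one round per probe. The difficulty lies in the
\emph{guesses}: probes of identifiers that the algorithm has not been shown.
G\"o\"os et al.~\cite{goos15} proved that, for most problems of interest, an
algorithm with few probes gains nothing from guessing. Their theorem is the
standard way to carry distributed lower bounds over to deterministic local
computation algorithms.

\subsection{Example: Dodging a Guess}

Suppose that we may rename the $n$ nodes of our network, using identifiers from a
much larger range $\{1,\dots,N\}$, and pretend that every unused identifier
belongs to an isolated node. Then some guesses are easy to dodge:
\begin{enumerate}
\item If the algorithm guesses node $1$, we leave identifier $1$ unused.
\item If it starts at $v$, finds a neighbour $w$, and guesses $v+w$, we use only
odd identifiers.
\end{enumerate}
In both cases the guess hits an isolated node, so we know the answer without any
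communication.

\subsection{Our Contribution: Every Algorithm Can Be Dodged}

We show that such a set of identifiers exists for every algorithm with few probes.
If one element of a set can be guessed from the others, then the set is described
by its other $n-1$ elements and a short record of what the algorithm saw. There
are fewer such descriptions than there are $n$-element sets. This count, followed
by an induction on the probes, is the entire proof.

\subsection{Related Work}

The only earlier proof of the theorem that we know is the original
one~\cite[Section~4]{goos15}; later papers such as~\cite{brandt21,grunau22} rely
on it. The special case of colouring cycles goes back to Fich and
Ramachandran~\cite{fich90}.

We take two ideas from~\cite{goos15}. One is to rename the nodes and hide the input
in a large known graph; padding with isolated nodes appears there too, in the
discussion of optimisation problems. The other is that a run with $t$ probes has
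only $n^{O(t)}$ possible views. What we replace is the argument that links these
ideas. The original proof permutes all $N$ identifiers at random and defines a
simulation that may fail. It bounds the conditional probability of failure at each
probe by deferred decisions, takes a union bound over the probes, and derandomises
by a second union bound over an auxiliary family of small graphs.
Lemma~\ref{lem:free} below does the work of all these steps.

Restricting an algorithm to a set of identifiers on which it behaves well is an
idea familiar from Naor and Stockmeyer~\cite{naor95}, who find their set with
Ramsey's theorem. Ours is a \emph{free set} of a set mapping, a notion studied by
Erd\H{o}s and Hajnal~\cite{erdos58}; see~\cite{spencer72,conlon16} for sharper
bounds. Counting the non-free sets is a standard elementary device in that area,
and we claim only its application here. No result from these papers is used in our
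proof.

\subsection{Overview}

Section~\ref{sec:prel} recalls the models and Section~\ref{sec:cont} states the
results. Section~\ref{sec:sim} contains the complete proof.
Section~\ref{sec:var}, which the proof does not need, treats variants of the
setting.

\section{Preliminaries}\label{sec:prel}

The definitions are those of~\cite{goos15}. We write $[n]=\{1,\dots,n\}$ and take
logarithms to base~$2$. All algorithms are deterministic, and all graphs have
maximum degree at most a constant $\Delta\ge1$. A \emph{problem} specifies, for
each graph, which labellings of its nodes are \emph{feasible}.

\subsection{\local: Message Passing}

The input is a connected network whose nodes have the identifiers $[n]$ and know
$n$. (For disconnected inputs see Section~\ref{sec:disc}.) In each round every node
exchanges arbitrary messages with its neighbours, and in the end it outputs its own
label. We use one fact about this model: in $t$ rounds a node can learn the
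neighbour sets of all nodes at distance less than $t$ from it.

\subsection{\partree: Parallel Decision Trees}

A \emph{probe} is a node $u$, and its \emph{answer} is the set of neighbours of
$u$. A decision tree of depth $t$ makes at most $t$ probes and then outputs a label;
each step is determined by the answers received so far. A problem is \emph{solved
with $t$ probes on $N$-node graphs} if there are trees $\T_1,\dots,\T_N$ of depth
$t$ such that, on every graph with node set $[N]$, giving each node $v$ the output
of $\T_v$ is feasible. The \emph{probe complexity} $t(N)$ is the least such $t$.
This is the same model as that of stateless deterministic local computation
algorithms~\cite{rubinfeld11}.

\subsection{\nice\ Problems}

A problem on graphs of maximum degree at most $\Delta$ is \nice\ if
\begin{enumerate}[label=(\roman*),noitemsep]
\item feasibility is unaffected by renaming the nodes, and
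\item a feasible labelling of a graph is feasible on each of its connected
components.
\end{enumerate}
Maximal independent set, $(\Delta+1)$-colouring, and all other locally checkable
labellings~\cite{naor95} are \nice.

\section{Our Contributions}\label{sec:cont}

\paragraph{A direct proof of the simulation theorem.}
We reprove the main result of~\cite{goos15}. As in the original, the bound is for
all sufficiently large $n$, and $n^{\log n}$ is rounded to an integer.

\begin{restatable}[{\cite[Theorem~1]{goos15}}]{theorem}{mainthm}\label{thm:main}
If a \nice\ problem has probe complexity $t(n)=o(\sqrt{\log n})$, then it has a
\local\ algorithm that runs in $t(n^{\log n})$ rounds.
\end{restatable}

\paragraph{An explicit size bound.}
The proof uses the assumption on $t$ only to obtain one inequality, so it also
gives the following non-asymptotic form.

\begin{theorem}\label{thm:explicit}
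Let $n\ge2$ and $N\ge n^{\Delta t+2}$. If a \nice\ problem is solved with $t$ probes
on $N$-node graphs, then it can be solved in $t$ rounds on $n$-node networks in the
\local\ model.
\end{theorem}

\section{Running Decision Trees in the \local\ Model}\label{sec:sim}

This section proves Theorem~\ref{thm:explicit} and, with it, the main theorem.
\mainthm*

\subsection{Setup}

Put $N=\lceil n^{\log n}\rceil$ and $t=t(N)$. Then
$t=o(\sqrt{\log N})=o(\log n)$, so for large $n$ we have $n\ge2$ and
\begin{equation}\label{eq:size}
N\ge n^{\Delta t+2}.
\end{equation}
We use nothing else about $n$, $N$, and $t$. Let $\T_1,\dots,\T_N$ be trees of depth
$t$ that solve the problem on $N$-node graphs.

A graph with node set $[N]$ \emph{lives on} a set $S\subseteq[N]$ if all nodes
outside $S$ are isolated. A probe $u$ made by $\T_v$ is a \emph{guess} if $u\ne v$
and $u$ occurs in no earlier answer. The set $S$ is \emph{free} if no tree $\T_v$
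with $v\in S$, run on any graph that lives on $S$, guesses an element of $S$.

\subsection{Counting}

\begin{lemma}\label{lem:free}
There is a free set of size $n$.
\end{lemma}

\begin{proof}
Let $S$ be an $n$-element set that is not free. Then in some run on a graph living
on $S$, a tree $\T_v$ with $v\in S$ receives answers $A_1,\dots,A_s$, where $s<t$,
and then guesses some $u\in S$. Put $R=S\setminus\{u\}$. Since $u$ is a guess, we
have $v\in R$ and $A_1,\dots,A_s\subseteq R$. Since the tree is deterministic, $v$
and the answers determine $u$. Hence
\[
(R,v,A_1,\dots,A_s)\quad\text{determines}\quad S .
\]
There are $\binom{N}{n-1}$ choices for $R$, and then $n-1$ choices for $v$. Each
$A_i$ has at most $n^\Delta$ choices, as it can be written in $\Delta$ slots that
each hold an element of $R$ or a blank. So the sequence of answers has at most
$\sum_{s<t}n^{\Delta s}\le n^{\Delta t}$ choices, and the number of non-free
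$n$-element sets is at most
\[
\binom{N}{n-1}(n-1)\,n^{\Delta t}
\;<\;\binom{N}{n-1}\frac{N-n+1}{n}\;=\;\binom{N}{n}.
\]
The strict inequality holds because
$n(n-1)\,n^{\Delta t}=n^{\Delta t+2}-n^{\Delta t+1}\le N-n$ by~\eqref{eq:size}.
\end{proof}

\subsection{Simulation}\label{sec:run}

Let $S$ be the lexicographically first free set of size $n$. It does not depend on
the input network $G$, so all nodes know it. Rename node $i$ of $G$ to the $i$-th
smallest element of $S$, and add the elements of $[N]\setminus S$ as isolated
nodes. The resulting graph $G'$ lives on $S$. Each node $v\in S$ will output what
$\T_v$ outputs on $G'$.

To see that $t$ rounds suffice, we show by induction on $s$ that \emph{if the
$s$-th probe $u$ of $\T_v$ on $G'$ lies in $S$, then $u$ is at distance less than
$s$ from $v$.} As $S$ is free, this probe is not a guess. So either $u=v$, or $u$
is a neighbour of an earlier probe $w$. In the latter case $w$ is not isolated, so
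$w\in S$; by induction $w$ is at distance less than $s-1$ from $v$, and the claim
follows.

After $t$ rounds, $v$ can therefore answer every probe of $\T_v$ that lies in $S$.
Every other probe has the empty answer.

\subsection{Correctness}

The trees produce a feasible labelling of $G'$, and the renamed $G$ is a component
of $G'$. By properties (ii) and (i) of \nice\ problems, the outputs are feasible
for $G$. This proves Theorems~\ref{thm:main} and~\ref{thm:explicit}. \qed

\section{Variants of the Simulation}\label{sec:var}

\subsection{Optimisation and Disconnected Inputs}\label{sec:disc}

Connectivity of $G$ and property (ii) were used only to pass from $G'$ to $G$. So
the theorems hold, on connected and disconnected inputs alike, for every problem
that satisfies (i) and in which deleting isolated nodes preserves feasibility. This
covers all locally checkable labellings, as well as approximation problems such as
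minimum vertex cover.

For an arbitrary \nice\ problem and a disconnected input, our output is feasible on
each component. This is also what the argument of~\cite{goos15} gives, and no more
is possible. Indeed, let every labelling of a connected graph be feasible, and on a
disconnected graph require all nodes to output the same number, which must be the
degree of some node. This problem is \nice\ and is solved by probing node~$1$. For
even $n\ge4$, a \local\ algorithm must output $0$ on the edgeless graph and $1$ on a
perfect matching. It then fails on the graph that keeps just one edge of that
matching.

\subsection{Identifiers, Inputs, and Volume}

If the identifiers of $G$ come from $[m]$, where $m=n^{O(1)}$, take a free set of
size $m$ and leave its unused elements isolated. If nodes or edges carry inputs,
give the padding a fixed input; when the inputs revealed by one probe have at most
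$q=n^{O(1)}$ possible values, $n^\Delta$ becomes $qn^\Delta$ in the count. With both
changes, \eqref{eq:size} turns into $N\ge m^2(qm^\Delta)^t$. This still holds for
large $n$, so Theorem~\ref{thm:main} is unaffected.

Moreover, node $v$ needs the neighbour sets of at most $t$ nodes of $G$, each of
which is $v$ or adjacent to an earlier one. The simulation thus also works in the
\volume\ model~\cite{rosenbaum20}, as Brandt et al.~\cite{brandt21} observed for the
original proof.

\subsection{Other Padding Graphs}

G\"o\"os et al.\ note that any fixed graph $H$ can serve as the padding. This matters
when the trees are promised, say, a $2$-regular input. Our count allows it too,
with the same bound~\eqref{eq:size}, for $n\ge4$.

Let $H$ have nodes $h_1,\dots,h_{N-n}$. Say now that a graph lives on an
$n$-element set $S$ if it is the disjoint union of a graph on $S$ and the copy of
$H$ in which $h_j$ has the $j$-th smallest identifier outside $S$. In the proof of
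Lemma~\ref{lem:free}, take the first probe of $u$, which is also a guess. It is
enough to check that, given $R$, $v$, and $A_1,\dots,A_{i-1}$, there are still at
most $n^\Delta$ choices for $A_i$. These data determine the $i$-th probe $w$, and
$w\ne u$. There are two cases:
\begin{itemize}
\item If $w\in R$, then $A_i\subseteq R$, as before.
\item If $w\notin R$, then $w$ names a node of $H$. Let $y_1<y_2<\dotsb$ be the
identifiers outside $R$. Whatever $u$ is, the identifier of $h_j$ is $y_j$ or
$y_{j+1}$. This leaves at most two choices for the node named $w$, and then two for
the identifier of each of its neighbours: at most $2^{\Delta+1}\le n^\Delta$ in
total.
\end{itemize}
In the simulation, probes outside $S$ are answered from $H$. These answers contain
no element of $S$, which is all that the induction in Section~\ref{sec:run} needs.
Hence the theorems hold for every problem satisfying (i), provided that the trees
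are correct on the disjoint union of $G$ and $H$ and that feasible labellings of
this union restrict to feasible labellings of $G$.

\end{document}
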